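\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\q{/\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Valuations from outer space by substitution]{Valuations on $SL_2(\C)$ free group character varieties by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manon proved that the cone over Culler--Vogtmann outer space embeds in the analytification of the $SL_2(\C)$ character variety of a free group, with traces evaluating to length functions. We give a short, elementary proof. We place a generic matrix depending on one Laurent variable on each edge of a marked graph, and take the degree weighted by the edge lengths. No representation theory and no basis of the coordinate ring is needed. We then give direct proofs of Manon's theorems on the toric degeneration, the integrable system and the compactification attached to a graph.
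\end{abstract}

\maketitle

\section{Introduction}

Morgan and Shalen \cite{MS} described divergent sequences of $SL_2(\C)$ representations of a group by valuations on the coordinate ring of its character variety, and they turned these valuations into actions on trees. For the free group $F_g$, $g\geq 2$, the minimal free actions on simplicial metric trees are parametrized up to scale by the outer space of Culler and Vogtmann \cite{CV}. Manon \cite{M} showed that one can pass back from such trees to valuations continuously, and drew consequences for the algebraic and symplectic geometry of the character variety. This paper gives simpler proofs of his main results.

Write $G=SL_2(\C)$, let $\X=\X(F_g,SL_2(\C))=G^g\q G$ be the character variety, and put $R=\C[\X]=\C[G^g]^G$. A \emph{valuation} is a function $v:R\to\R\cup\{-\infty\}$ which is $-\infty$ exactly at $0$, vanishes on $\C^*$, and satisfies $v(ff')=v(f)+v(f')$ and $v(f+f')\leq\max(v(f),v(f'))$. As in \cite{M}, $\X^{an}$ is the set of valuations, with the coarsest topology in which each map $ev_f:v\mapsto v(f)$, $f\neq0$, is continuous. Let $\hat O(g)$ be the cone over outer space. An element $\omega\in F_g$ has a trace function $\tr_\omega\in R$ and a length function $d_\omega:\hat O(g)\to\R$. The principal result is \cite[Theorem 1.1]{M}.

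\begin{theorem}\label{mainvaluation}
There exists a topological embedding $\Sigma:\hat O(g)\to\X^{an}$ such that $ev_{\tr_\omega}\circ\Sigma=d_\omega$ for all $\omega\in F_g$.
\end{theorem}

The proof in \cite{M} builds valuations from the Peter--Weyl filtration of $\C[G]$ and computes them on the basis of spin diagrams. It reaches the traces through a calculus of Pl\"ucker tensors on graphs, and obtains continuity by expanding spin diagrams in traces. Later work on these degenerations also goes through spin diagrams or the Peter--Weyl theorem \cite{CuM,Su}. We replace these steps by one substitution, which turns each $f\in R$ into a Laurent polynomial with a variable for each edge of the graph. The valuation is the weighted degree of this polynomial. It is therefore multiplicative and piecewise linear in the edge lengths from the outset. Its value on a trace comes from multiplying rank one matrices, and neighboring cones are matched by one gauge transformation. The whole argument is in Section \ref{valuations}.

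The substitution has antecedents. Ihara and Nakamura \cite{IN} and Ichikawa \cite{I} build universal Schottky groups from matrices placed on the edges of a graph, and Lemma \ref{trace} is the analogue for traces of their computation of multipliers. Defining a valuation by generic translates of a curve is a device of Luna and Vust \cite{LV}. See also \cite{PT,U} for links between outer space and non-archimedean Schottky and Teichm\"uller spaces, and \cite{MaS} for valuations attached to measured laminations.

The next four statements are \cite[Theorems 1.2--1.5]{M}. For a trivalent graph $\Gamma$ with edge set $E$, let $\mathcal P_\Gamma\subset\R_{\geq0}^E$ be the cone of weights satisfying the triangle inequalities at each vertex. Let $L_\Gamma\subset\Z^E$ be the lattice of weights with even sum at each vertex. In both conditions a loop counts twice. Put $P_\Gamma=\mathcal P_\Gamma\cap L_\Gamma$ and $X(P_\Gamma)=\Spec\C[P_\Gamma]$.

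\begin{theorem}\label{maingraded}
If $v$ is the image under $\Sigma$ of a marked metric graph whose underlying graph $\Gamma$ is trivalent, then $gr_v(R)\cong\C[P_\Gamma]$.
\end{theorem}

The toric variety $X(P_\Gamma)$ has one locally closed stratum $X(\mathcal F)$, a torus orbit, for each face $\mathcal F$ of $\mathcal P_\Gamma$. Both $\X$ and $X(P_\Gamma)$ are symplectic reductions, as we recall in Section \ref{hamiltonian}.

\begin{theorem}\label{maintoric}
Each marked trivalent graph $\Gamma$ determines a proper continuous surjection $\Xi_\Gamma:\X\to X(P_\Gamma)$ with connected fibers. It is a homeomorphism over $X(\mathcal F)$ whenever $\mathcal F$ lies in no coordinate hyperplane, and its fiber over the origin is $\X(F_g,SU(2))$.
\end{theorem}

\begin{theorem}\label{mainsymplectic}
On a dense open subset of $\X$, the map $\Xi_\Gamma$ restricts to a symplectomorphism onto its image.
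\end{theorem}

The map $\Xi_\Gamma$ is induced by the contraction map of Hilgert, Manon and Martens \cite{HMM}. We check the properties we need from the singular value decomposition.

Finally, each marked graph $(\Gamma,\phi)$, trivalent or not, has a cone of valuations $C_{\Gamma,\phi}$ with one extremal ray for each edge. It also has a projective quotient $M_\Gamma(\overline G)$, formed from the quadric compactification $\overline G$ of $G$.

\begin{theorem}\label{maincompact}
The variety $M_\Gamma(\overline G)$ is a compactification of $\X$. Its boundary consists of prime divisors $D_e$, one for each edge, and has combinatorially normal crossings: any $j$ of the $D_e$ meet in an irreducible variety of codimension $j$. The order of pole along $D_e$ generates the extremal ray of $C_{\Gamma,\phi}$ indexed by $e$.
\end{theorem}

\tableofcontents

\section{Marked graphs and outer space}\label{outerspace}

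This section fixes notation for outer space and for connections on a graph.

\subsection{The space $\hat O(g)$}

Graphs are finite and connected, with all valences at least $3$. A graph $\Gamma$ has vertex set $V$ and edge set $E$, and we choose a direction on each edge. Let $H=\{e,\bar e: e\in E\}$ be the set of directed edges. An element $h\in H$ runs from the vertex $o(h)$ to the vertex $o(\bar h)$. A \emph{marking} is an isomorphism $\phi:F_g\to\pi_1(\Gamma)$, taken up to conjugation.

The points of $\hat O(g)$ are the marked graphs with positive edge lengths $\ell\in\R_{>0}^E$, up to isometry respecting the markings. If $\ell\in\R^E_{\geq0}$ vanishes exactly on a forest, then collapsing the forest also gives a point of $\hat O(g)$. These $\ell$ form the \emph{cell} of $(\Gamma,\phi)$.

For $\omega\neq1$, the free homotopy class of $\phi(\omega)$ contains a closed path $h_1\cdots h_n$ with $h_{i+1}\neq\bar h_i$ for all $i$ modulo $n$. Let $m(\omega)\in\Z^E$ count the passages of this path through each edge, in either direction, and put $m(1)=0$. On the cell of $(\Gamma,\phi)$ the length function is $d_\omega=\langle\ell,m(\omega)\rangle$.

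We use the two usual descriptions of the topology of $\hat O(g)$, which are known to agree; see \cite{CM,CV} and \cite[Section 5]{GL}.
\begin{enumerate}
\item[(T1)] The map $(d_\omega)_{\omega\in F_g}:\hat O(g)\to\R^{F_g}$ is a topological embedding.
\item[(T2)] A function on $\hat O(g)$ is continuous if it is continuous on each cell.
\end{enumerate}

\subsection{Connections}

A \emph{connection} on $\Gamma$ is a point $x\in G^E$, extended to $H$ by $x_{\bar e}=x_e^{-1}$. Multiplying along loops and using the marking gives a representation of $F_g$ up to conjugacy, the holonomy of $x$. Thus $f(x)$ is defined for $f\in R$. It is unchanged by the \emph{gauge transformations} $b\in G^V$, which act by $(b\cdot x)_h=b_{o(h)}x_hb_{o(\bar h)}^{-1}$.

Fix a base vertex and a spanning tree. Any connection is made trivial on the tree by a unique gauge transformation that is trivial at the base vertex. The connections trivial on the tree are the same as representations of $F_g$. Hence $R=\C[G^E]^{G^V}$, as in \cite{FL}.

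\section{Valuations on $\C[\X]$ and length functions}\label{valuations}

Here we construct a cone of valuations for each marked graph and prove Theorem \ref{mainvaluation}.

\subsection{The cone $C_{\Gamma,\phi}$}

For $a\in G^H$ and $z\in(\C^*)^E$, put $z_{\bar e}=-z_e$ and
\begin{equation}\label{substitution}
x_h(a,z)=a_h\begin{pmatrix}0&z_h\\-z_h^{-1}&0\end{pmatrix}a_{\bar h}^{-1},\qquad h\in H.
\end{equation}
Then $x_{\bar h}=x_h^{-1}$, so $x(a,z)$ is a connection. Each $f\in R$ becomes a Laurent polynomial
\[
\hat f=f(x(a,z))=\sum_{m\in\Z^E}c_m(a)z^m,\qquad c_m\in\C[G^H].
\]
Let $N(f)=\{m:c_m\neq0\}$ be its finite set of exponents. Reversing the chosen direction of $e$ only replaces $z_e$ by $-z_e$, so $N(f)$ depends only on $f$ and the marked graph. For $\ell\in\R^E_{\geq0}$ define
\begin{equation}\label{definition}
v_\ell(f)=\max_{m\in N(f)}\langle\ell,m\rangle,
\end{equation}
and let $C_{\Gamma,\phi}$ be the set of all the $v_\ell$.

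\begin{lemma}\label{valuation}
Each $v_\ell$ is a valuation.
\end{lemma}

\begin{proof}
The algebra map $f\mapsto\hat f$ is injective, because every connection has the form \eqref{substitution}. A weighted degree is a valuation on Laurent polynomials over the domain $\C[G^H]$.
\end{proof}

\subsection{Traces}

Write $[u,u']$ for the determinant of two vectors in $\C^2$, and let $u_h$ be the first column of $a_h$. The second row of $a_{\bar h}^{-1}$ is the linear form $[u_{\bar h},\,\cdot\,]$, so
\begin{equation}\label{rankone}
x_h=z_hp_h+z_h^{-1}q_h,\qquad p_h=u_h\,[u_{\bar h},\,\cdot\,],
\end{equation}
where $p_h$ and $q_h$ depend only on $a$. Order $\Z^E$ componentwise. We say that a Laurent polynomial has \emph{leading term} $cz^m$ if it contains this term, $c\neq0$, and all its other exponents are $<m$.

\begin{lemma}\label{trace}
If $\omega\neq1$ is represented by the path $h_1\cdots h_n$ of Section \ref{outerspace}, then $\widehat{\tr_\omega}$ has leading term $\pm z^{m(\omega)}\prod_{i=1}^n[u_{\bar h_i},u_{h_{i+1}}]$. In particular $v_\ell(\tr_\omega)=\langle\ell,m(\omega)\rangle$ for all $\omega\in F_g$.
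\end{lemma}

\begin{proof}
Expand $\tr(x_{h_1}\cdots x_{h_n})$ using \eqref{rankone}. Taking the first summand in every factor gives the stated term, and any other choice gives a smaller exponent. No bracket vanishes identically, because $\bar h_i\neq h_{i+1}$. For $\omega=1$ the trace is the constant $2$.
\end{proof}

\subsection{Collapsing an edge}

Let $e$ be an edge which is not a loop, and give $\Gamma'=\Gamma/e$ the induced marking. Primes will denote objects attached to $\Gamma'$.

\begin{lemma}\label{collapse}
The set $N'(f)$ is the image of $N(f)$ under the projection that forgets $m_e$. Hence if $\ell(e)=0$, then $\Gamma$ and $\Gamma'$ define the same valuation $v_\ell$.
\end{lemma}

\begin{proof}
Let $b$ be the gauge transformation equal to $x_e(a,z)$ at $o(\bar e)$ and to $1$ elsewhere. The connection $b\cdot x(a,z)$ is trivial on $e$, so it descends to $\Gamma'$ with the same holonomy. There it equals $x(a',z')$, where $a'_h=b_{o(h)}a_h$ and $z'$ is $z$ without $z_e$. Since $a'$ does not involve $z'$, comparing coefficients of $z'^{m'}$ gives
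\[
\sum_{m\mapsto m'}c_m(a)z_e^{m_e}=c'_{m'}(a').
\]
As $a$ varies, $a'$ takes every value in $G^{H'}$. So $c'_{m'}\neq0$ exactly when $c_m\neq0$ for some $m$ lying over $m'$.
\end{proof}

\subsection{Proof of Theorem \ref{mainvaluation}}

Set $\Sigma(\Gamma,\ell,\phi)=v_\ell$, which lies in $\X^{an}$ by Lemma \ref{valuation}. By Lemma \ref{collapse}, the function $ev_f\circ\Sigma$ is given by \eqref{definition} on the whole cell of $(\Gamma,\phi)$, faces included. For $f\neq0$ it is thus a maximum of finitely many linear functions on each cell, and $\Sigma$ is continuous by (T2). Lemma \ref{trace} gives $ev_{\tr_\omega}\circ\Sigma=d_\omega$. So $\Sigma$ followed by the continuous map $(ev_{\tr_\omega})_{\omega\in F_g}$ is the embedding (T1). It follows that $\Sigma$ is injective, with continuous inverse on its image. \qed

\section{Trace monomials and the toric degeneration}\label{degeneration}

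We now determine the maximal exponents of $\hat f$. This shows that our valuations are those of \cite{M}, and it proves Theorem \ref{maingraded}. The following observation is immediate.

\begin{enumerate}
\item[(L)] Suppose finitely many Laurent polynomials have leading terms $c_mz^m$ with distinct exponents $m$. Then the maximal exponents of their sum are the maximal ones among these $m$, and they keep the coefficients $c_m$.
\end{enumerate}

\subsection{Singular matrices}

Let $Y$ be the variety of singular $2\times2$ matrices. The monomials in the matrix entries that are not divisible by the product of the two diagonal entries form a basis of both $\C[G]$ and $\C[Y]$. Using this basis on each edge, write $f\in R$ as $\sum f_m$, with $f_m$ homogeneous of degree $m_e$ in the entries of $x_e$.

The tuple $p=(p_e)_{e\in E}$ of \eqref{rankone} ranges over all tuples of rank one matrices, a dense subset of $Y^E$. So if $f_m\neq0$, then $f_m(x(a,z))$ has leading term $f_m(p)z^m$. By (L),
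\begin{equation}\label{degree}
v_\ell(f)=\max\{\langle\ell,m\rangle:f_m\neq0\}.
\end{equation}
Thus $v_\ell$ is the weighted degree in the entries of the matrices $x_e$, which is the valuation of \cite{M}.

For the rest of this section $\Gamma$ is trivalent. Put $m_{\bar e}=m_e$. At a vertex with outgoing directed edges $h_1,h_2,h_3$, put $n_{ij}=(m_{h_i}+m_{h_j}-m_{h_k})/2$, where $\{i,j,k\}=\{1,2,3\}$. These numbers are nonnegative integers at every vertex exactly when $m\in P_\Gamma$. In that case define
\[
B_m=\prod_{\text{vertices}}\ \prod_{i<j}\,[u_{h_i},u_{h_j}]^{n_{ij}}.
\]
Clearly $B_mB_{m'}=B_{m+m'}$.

\begin{lemma}\label{invariants}
The $G^V$-invariant functions of multidegree $m$ on $Y^E$ are the multiples of $B_m$ if $m\in P_\Gamma$, and are zero otherwise. Hence $Y^E\q G^V=X(P_\Gamma)$.
\end{lemma}

\begin{proof}
Through $p_e=u_e[u_{\bar e},\,\cdot\,]$, a function of multidegree $m$ on $Y^E$ is the same as a polynomial homogeneous of degree $m_h$ in each vector $u_h$. The gauge action is $u_h\mapsto b_{o(h)}u_h$. The $G$-invariant polynomials in three vectors are generated by their three brackets \cite{W}, and the degrees force the exponents of the brackets to be the $n_{ij}$.
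\end{proof}

\subsection{A basis of $R$}

Given $m\in P_\Gamma$, draw $n_{ij}$ arcs joining $h_i$ to $h_j$ near each vertex. Then $m_e$ arcs arrive at each end of an edge $e$, and we match them along $e$ in any way. The result is a collection of closed paths without backtracking. Let $\tau_m$ be the product of their traces. By Lemma \ref{trace} we can adjust its sign so that $\hat\tau_m$ has leading term $B_mz^m$.

\begin{proposition}\label{basis}
The $\tau_m$, $m\in P_\Gamma$, form a basis of $R$. For all $\ell\in\R^E_{\geq0}$,
\[
v_\ell\Big(\sum\alpha_m\tau_m\Big)=\max\{\langle\ell,m\rangle:\alpha_m\neq0\}.
\]
Moreover, $\tau_m\tau_{m'}-\tau_{m+m'}$ is a combination of the $\tau_{m''}$ with $m''<m+m'$.
\end{proposition}

\begin{proof}
Let $f\neq0$ and let $m$ be maximal in $N(f)$. We saw above that $m\geq0$ and $c_m=f_m(p)$. The substitution $a_h\mapsto b_{o(h)}a_h$ is a gauge transformation, so it fixes $\hat f$, and hence $c_m$. By Lemma \ref{invariants}, $m\in P_\Gamma$ and $c_m=\alpha B_m$ with $\alpha\in\C$. Replacing $f$ by $f-\alpha\tau_m$ strictly shrinks the finite set of vectors in $\Z^E_{\geq0}$ that are $\leq$ some element of $N(f)$. By induction the $\tau_m$ span $R$.

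Linear independence and the formula for $v_\ell$ follow from (L). So does the last claim, because every element of $N(\tau_m\tau_{m'}-\tau_{m+m'})$ is $<m+m'$.
\end{proof}

\subsection{Proof of Theorem \ref{maingraded}}

By Proposition \ref{basis}, the classes of the $\tau_m$ form a basis of $gr_{v_\ell}(R)$. All lengths are positive, so $m''<m+m'$ implies $\langle\ell,m''\rangle<\langle\ell,m+m'\rangle$. The classes therefore multiply by $[\tau_m][\tau_{m'}]=[\tau_{m+m'}]$. \qed

\section{The integrable system attached to $\Gamma$}\label{hamiltonian}

In this section $\Gamma$ is trivalent and $K=SU(2)$. We map $G$ onto $Y$ on each edge and pass to symplectic reductions.

\subsection{Symplectic structures}

On $2\times2$ matrices put $|x|^2=\tr(x^*x)$ and $\lambda=\operatorname{Im}\tr(x^*dx)$. Up to a constant, $d\lambda$ is the standard K\"ahler form, so it makes $G$ and $Y\setminus\{0\}$ symplectic manifolds. Let a subscript $0$ on a matrix denote its traceless part. Up to a constant, the momentum map of $K^V$ on $E$-tuples of matrices has components
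\[
\mu_w(x)=\sum_{o(e)=w}(x_ex_e^*)_0-\sum_{o(\bar e)=w}(x_e^*x_e)_0,\qquad w\in V.
\]
For a closed $G^V$-stable subvariety $W$ of this vector space, put $Z_W=W\cap\mu^{-1}(0)$. The Kempf--Ness theorem \cite{KN,Sch} states that $Z_W/K^V\to W\q G^V$ is a homeomorphism. Taking $W=G^E$ and $W=Y^E$, and using Lemma \ref{invariants}, we get
\[
\X=Z_{G^E}/K^V,\qquad X(P_\Gamma)=Z_{Y^E}/K^V.
\]
These reductions define the stratified symplectic structures \cite{SL} used in \cite{M}.

Up to isomorphism, the structure on $\X$ is independent of $\Gamma$. Indeed, in polar coordinates $x=k\rho$ we have $\lambda=\operatorname{Im}\tr((\rho^2)_0k^{-1}dk)$, which identifies $G$ with $T^*K$. The elements of $K^V$ trivial at the base vertex act freely on $K^E$ with quotient $K^g$. Reducing by them first shows that $\X$ is the reduction of $T^*(K^g)$ by $K$.

\subsection{The map $\Xi$}

Each element of $G$ or $Y$ has a singular value decomposition $k\sigma k'$, with $k,k'\in K$ and $\sigma=\diag(\sigma_1,\sigma_2)$, $\sigma_1\geq\sigma_2\geq0$. The contraction $\Xi:G\to Y$ of \cite{HMM} is
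\[
\Xi\big(k\diag(s,s^{-1})k'\big)=k\diag(r,0)k',\qquad s\geq1,\quad r=\sqrt{s^2-s^{-2}}.
\]

\begin{lemma}\label{xi}
The map $\Xi$ is a well defined, $K\times K$-equivariant, proper continuous surjection which preserves $(xx^*)_0$ and $(x^*x)_0$. We have $\Xi^{-1}(0)=K$, and $\Xi:G\setminus K\to Y\setminus\{0\}$ is a diffeomorphism preserving $\lambda$.
\end{lemma}

\begin{proof}
Let $x^\dagger$ be the conjugate transpose of the adjugate of $x$. This operation exchanges $\sigma_1$ and $\sigma_2$ in $k\sigma k'$. For $s>1$ and $y=\Xi(x)$ we therefore have
\[
y=(sx-s^{-1}x^\dagger)/r,\qquad x=(sy+s^{-1}y^\dagger)/r.
\]
Here $s$ and $r$ are smooth functions of $|x|^2=s^2+s^{-2}>2$, and also of $|y|=r>0$. So $\Xi$ is well defined and equivariant, and is a diffeomorphism from $G\setminus K$ to $Y\setminus\{0\}$. The identity $|\Xi(x)|^4=|x|^4-4$ gives continuity along $K$, and properness.

For $x=k\sigma k'$ we have $(xx^*)_0=k(\sigma^2)_0k^{-1}$, $(x^*x)_0=k'^{-1}(\sigma^2)_0k'$, and
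\[
\lambda=\operatorname{Im}\tr\big((\sigma^2)_0(k^{-1}dk+dk'\,k'^{-1})\big).
\]
These expressions involve $\sigma$ only through $\sigma_1^2-\sigma_2^2$, which $\Xi$ preserves. As $(k,s,k')\mapsto x$ is a submersion for $s>1$, we get $\Xi^*\lambda=\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{maintoric}}

By Lemma \ref{xi}, the product map $\Xi^E:G^E\to Y^E$ is $K^V$-equivariant and preserves $\mu$. Hence $Z_{G^E}$ is the full preimage of $Z_{Y^E}$, and $\Xi^E$ descends to a proper continuous surjection $\Xi_\Gamma:\X\to X(P_\Gamma)$.

Let $y\in Z_{Y^E}$ and $S=\{e:y_e=0\}$. The fiber of $\Xi_\Gamma$ over the class of $y$ is the image of $(\Xi^E)^{-1}(y)\cong K^S$. So it is connected, and it is a point if $S$ is empty. The origin is the class of $y=0$, and its fiber is $K^E/K^V=\X(F_g,SU(2))$.

If $\mathcal F$ lies in no coordinate hyperplane, it contains some $m\in P_\Gamma$ with every $m_e>0$. The function $B_m$ is nowhere zero on $X(\mathcal F)$, but it vanishes at $y$ if some $y_e=0$. So $S$ is empty over $X(\mathcal F)$. There $\Xi_\Gamma$ is a proper continuous bijection, hence a homeomorphism. \qed

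\subsection{Proof of Theorem \ref{mainsymplectic}}

Let $\X^\circ\subset\X$ be the open set where no $x_e$ lies in $K$. It is nonempty, since it contains the preimage of the dense orbit. The map $\Xi^E:(G\setminus K)^E\to(Y\setminus\{0\})^E$ is an equivariant symplectomorphism preserving $\mu$. It therefore induces an isomorphism of the reductions, which are $\X^\circ$ and its image.

It remains to prove density. Let $U\subset\X$ be the set where the commutator of the first two generators has trace different from $2$. It is nonempty and Zariski open in an irreducible variety, so it is dense and connected. Its preimage $\tilde U\subset Z_{G^E}$ is connected because $K^V$ is. The holonomy at a point of $\tilde U$ is irreducible, so the stabilizer in $K^V$ is $\{\pm1\}$ and $\mu|_{G^E}$ is a submersion there. Thus $\tilde U$ is a connected real analytic manifold.

The analytic function $\prod_e(|x_e|^2-2)$ vanishes exactly over the complement of $\X^\circ$. It is not identically zero on $\tilde U$, since $\X^\circ$ meets $U$. Its zero set in $\tilde U$ is therefore nowhere dense, and $\X^\circ\cap U$ is dense in $\X$. On this set $\Xi_\Gamma$ is a symplectomorphism of smooth manifolds. \qed

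\section{Compactifying $\X$}\label{compactification}

Now let $(\Gamma,\phi)$ be any marked graph. We read off the boundary of its compactification from Proposition \ref{basis}. For $S\subset E$, let $v_S$ be the valuation $v_\ell$ with $\ell$ the indicator function of $S$. The valuations $v_e=v_{\{e\}}$ generate the extremal rays of $C_{\Gamma,\phi}$.

\subsection{The quotient $M_\Gamma(\overline G)$}

Let $\overline G\subset\mathbb P^4$ be the quadric $\det x=t^2$. By definition, $M_\Gamma(\overline G)$ is the GIT quotient of $\overline G^E$ by $G^V$ with respect to $\mathcal O(1,\dots,1)$. The sections of $\mathcal O(n)$ on $\overline G$ are the polynomial functions of degree at most $n$ on $G$. So by \eqref{degree}, $M_\Gamma(\overline G)=\Proj A$, where
\[
A=\bigoplus_{n\geq0}R_nt^n,\qquad R_n=\{f\in R:v_e(f)\leq n\text{ for all }e\in E\}.
\]
This ring is a domain, finitely generated by Hilbert's theorem on invariants. Since $\bigcup R_n=R$, the dense open set $t\neq0$ is $\X$.

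Choose a marked trivalent graph $\tilde\Gamma$ which collapses to $\Gamma$ along a forest, so that $E$ is a subset of its $3g-3$ edges. By Lemma \ref{collapse}, each $v_S$ can be computed on $\tilde\Gamma$. Put
\[
Q_S=\{m\in\mathcal P_{\tilde\Gamma}:m_e\leq1\text{ for }e\in E,\ m_e=1\text{ for }e\in S\}.
\]
This is a rational polytope, since the triangle inequalities bound the weights on the forest, working inward from its leaves (compare \cite{CuM}). The point $(1,\dots,1)\in Q_S$ is interior to $\mathcal P_{\tilde\Gamma}$, so $\dim Q_S=3g-3-|S|$. By Proposition \ref{basis}, the elements $\tau_mt^n$ with $m\in nQ_\emptyset\cap L_{\tilde\Gamma}$ form a basis of $A$.

\subsection{Proof of Theorem \ref{maincompact}}

On $R_n$ we have $v_S\leq n|S|$. Because $v_S$ is a valuation,
\[
I_S=\bigoplus_{n\geq0}\{f\in R_n:v_S(f)<n|S|\}\,t^n
\]
is a prime ideal of $A$. By Proposition \ref{basis} it is spanned by the basis elements $\tau_mt^n$ with $m_e<n$ for some $e\in S$. Hence $I_S=\sum_{e\in S}I_e$ and $tA=\bigcap_{e\in E}I_e$. The boundary is therefore the union of the varieties $D_e$ cut out by the $I_e$, and $\bigcap_{e\in S}D_e=\Proj(A/I_S)$ is irreducible. The Hilbert function of $A/I_S$ counts the points of $nQ_S\cap L_{\tilde\Gamma}$, so this intersection has dimension $3g-3-|S|$, that is, codimension $|S|$.

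The local ring at $D_e$ consists of the fractions $f/f'$ with $f,f'\in R_n$ and $v_e(f')=n$ for some $n$. These satisfy $v_e(f)\leq v_e(f')$. Conversely, take any nonzero $f,f'\in R$ with $v_e(f)\leq v_e(f')$. By perturbing $(1,\dots,1)$ and rescaling, choose $m\in P_{\tilde\Gamma}$ whose $e$-th coordinate exceeds all the others. For large $j$, both $f\tau_m^j$ and $f'\tau_m^j$ lie in $R_n$ with $n=v_e(f'\tau_m^j)$. So $f/f'$ belongs to the local ring. The local ring at $D_e$ is thus the valuation ring of $v_e$, and the order of pole along $D_e$ is a positive multiple of $v_e$. \qed

\end{document}
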